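\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{IntroThm}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand{\sK}{{\mathcal K}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\GW}{{\operatorname{GW}}}
\newcommand{\CW}{{\operatorname{CW}}}
\newcommand{\SH}{{\operatorname{SH}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\BGL}{\operatorname{BGL}}
\newcommand{\BSL}{\operatorname{BSL}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\thom}{\operatorname{th}}
\newcommand{\crit}{\mathfrak{c}}
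\renewcommand{\det}{\operatorname{det}}
\newcommand{\form}[1]{\langle #1\rangle}

\begin{document}
\setcounter{tocdepth}{1}

\title[The quadratic Riemann-Hurwitz formula]{A short proof of the quadratic Riemann-Hurwitz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a morphism with finitely many critical points from a smooth projective variety $Y$ to a smooth projective curve, over a field $k$ of characteristic $\neq2$. Levine's quadratic Riemann-Hurwitz formula expresses the Euler characteristic $\chi(Y/k)\in\GW(k)$ in terms of the local indices of $df$.

We give a short proof of this formula in its original generality. Starting, as Levine does, from the motivic Gau{\ss}-Bonnet theorem, we compare the Euler classes of the tangent bundle and of a twisted cotangent bundle by means of one linear homotopy and one residue. The argument uses no classifying spaces, no $\SL_2$ splitting principle and no hermitian $K$-theory.
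\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Fix a field $k$ of characteristic different from $2$, and write $\Sm_k$ for the category of smooth quasi-projective $k$-schemes. Our aim is to give a direct proof of the main result of Levine's paper \cite{Lev}, which lifts the Riemann-Hurwitz formula for a morphism to a curve to an identity in the Grothendieck-Witt ring $\GW(k)$.

The formula is stated using the Chow-Witt groups of Barge-Morel \cite{BargeMorel} and Fasel \cite{FaselCW}. Let $Y$ be a smooth projective integral $k$-scheme of dimension $r$. For a rank $r$ vector bundle $V$ on $Y$ there is an Euler class $e^\CW(V)\in H^r(Y,\sK^{MW}_r(\det^{-1}V))$, and there is a pushforward
\[
\pi_{Y*}:H^r(Y,\sK^{MW}_r(\omega_{Y/k}))\to\GW(k).
\]
We let $\chi(Y/k)\in\GW(k)$ be the categorical Euler characteristic of $Y$ in the motivic stable homotopy category $\SH(k)$, and $H=\form{1}+\form{-1}$ the hyperbolic form.

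Now let $f:Y\to X$ be a morphism to a smooth projective curve. The differential $df$ is a section of
\[
V_f:=\Omega_{Y/k}\otimes f^*\omega_{X/k}^{-1},
\]
and we assume that its set of zeros $\crit(f)$ is finite. If $r$ is odd, we suppose given a half-canonical line bundle on $X$, that is, a line bundle $M$ with an isomorphism $\omega_{X/k}\cong M^{\otimes2}$. For either parity of $r$, the line bundle $\det^{-1}V_f=\omega_{Y/k}^{-1}\otimes f^*\omega_{X/k}^{\otimes r}$ then differs from $\omega_{Y/k}$ by a specified square, which yields an isomorphism
\[
\psi:\sK^{MW}_r(\det^{-1}V_f)\xrightarrow{\sim}\sK^{MW}_r(\omega_{Y/k}).
\]
Pulling back the Thom class of $V_f$ by $df$ and applying $\psi$, one obtains a class with supports in $\crit(f)$. Its component at $y$ is the {\em local index}
\[
e_y(df)\in H^r_y(Y,\sK^{MW}_r(\omega_{Y/k})).
\]
We write $i_{y*}$ for the map forgetting the support. For $k$ perfect, purity identifies this last group with $\GW(k(y))$ and $\pi_{Y*}i_{y*}$ with the trace. Finally, put
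\[
D(f):=\tfrac12\big[\deg_kc_r(V_f)-\deg_kc_r(\Omega_{Y/k})\big].
\]

\begin{IntroThm}[Levine {\cite[Corollary 10.4]{Lev}}]\label{thm:RH}
Let $Y$ be a smooth projective integral $k$-scheme of dimension $r$, let $X$ be a smooth projective curve over $k$ and let $f:Y\to X$ be a morphism with $\crit(f)$ finite. If $r$ is odd, fix a half-canonical line bundle on $X$. Then $D(f)$ is an integer and
\[
(-1)^r\cdot\chi(Y/k)=\sum_{y\in\crit(f)}\pi_{Y*}i_{y*}e_y(df)-D(f)\cdot H
\]
in $\GW(k)$.
\end{IntroThm}

The motivic Gau{\ss}-Bonnet theorem \cite{DJK, LR} identifies $\chi(Y/k)$ with $\pi_{Y*}e^\CW(T_Y)$. It is quoted in \cite{Lev}, and we quote it as well. The sum of the local indices is the Euler class of $V_f$, so the work in proving Theorem~\ref{thm:RH} lies in passing from $T_Y$ to $V_f$: one has to dualize, and then to tensor with a line bundle.

Levine does both on classifying spaces \cite[\S\S5--7, \S9]{Lev}. He uses the Witt cohomology of $\BGL_n$ and $\BSL_n$ \cite{Anan, LevWitt}, a K\"unneth formula, Ananyevskiy's $\SL_2$ splitting principle \cite{Anan}, and results of Hornbostel-Wendt \cite{HornbostelWendt} and Wendt \cite{Wendt} on Chow-Witt groups. His earlier treatment of the dual bundle \cite{LevQuad} used obstruction theory, following Asok-Fasel \cite{AsokFasel}. Another route is available through the work of Levine-Raksit \cite{LR} and Bachmann-Wickelgren \cite{BachmannWickelgren}, who compute Euler numbers from Koszul complexes by coherent duality. Duals and twists are easy to handle there, but the comparison with $\chi(Y/k)$ and with the Chow-Witt indices passes through the motivic spectrum of hermitian $K$-theory, and requires identifying its Thom classes and pushforward maps. For maps of curves, see also Bethea-Kass-Wickelgren \cite{BKW}.

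We work instead on the bundles themselves. An element of $\GW(k)$ is determined by its rank and its Witt class, so it is enough to study the Euler class $e^\sW$ in the cohomology of the Witt sheaf. In \S\ref{sec:Dual} we show that $e^\sW(V^\vee)=e^\sW(V)$ in even rank. On the quadric $\phi(v)=1$ in $V\oplus V^\vee$ this becomes a question that is local on the base, and locally it is settled by the straight line from $v$ to $J\phi$, with $J$ the standard alternating matrix. In \S\ref{sec:Twist} we pull back to the complement of the zero-section of a line bundle $L$ and take a residue. This gives $e^\sW(V\otimes L)=e^\sW(V)$ in even rank and $e^\sW(V)=0$ in odd rank. Theorem~\ref{thm:RH} follows in \S\ref{sec:RH}. Apart from Gau{\ss}-Bonnet, we use only the formal properties listed in \S\ref{sec:Thom}.

These identities for $e^\sW$ are Levine's; our contribution is the shorter argument, and its ingredients have precedents. The equivalence of the Thom spaces of a bundle and its dual is known, and the quadric is the usual device for it; see R\"ondigs \cite{Rondigs} and, for line bundles, \cite[Lemma 4.1]{AnanSL}. What we need in addition is that it matches the two Thom classes exactly. Comparing Thom classes locally is the method of Ananyevskiy \cite[\S5]{AnanSL}. Our homotopy is a version of the classical observation, associated with Suslin, Vaserstein and Roitman, that unimodular rows $v,w$ of even length with $v\cdot w=1$ are equivalent. Lemma~\ref{lem:Residue} is a form of Haution's splitting for $\G_m$-torsors \cite[\S2.2, \S3.1]{Haution}, which was inspired by \cite{LevWitt} and which he applies to twists by squares of line bundles. For $L$ trivial, our argument in odd rank is that of \cite[Lemma 3.3]{Lev}. We prove what we need of all of these.

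\section{Thom classes and Euler classes}\label{sec:Thom}

In this section we fix conventions and list the standard facts that we use. References are \cite[Chapters 3 and 5]{Morel} and \cite{FaselCW, FaselLectures}.

As in \cite[Remarks 1.1]{Lev}, an imperfect base field is replaced by its perfect closure. Euler classes and pushforward maps commute with this extension. It does not change $\GW(k)$: the characteristic $p$ is odd, so base extension is injective by Springer's theorem and surjective because $\form{a}=\form{a^p}$. We therefore assume from now on that $k$ is perfect.

\subsection{Twists}
Take $S\in\Sm_k$ and a line bundle $N$ on $S$. Let $\sW$ be the sheaf of Witt rings and $\sW(N)$ its twist by $N$, viewed as a Nisnevich sheaf on smooth $S$-schemes; we omit pullbacks of $N$ from the notation. Local sections of $\sW(N)$ have the form $a\otimes\nu$, with $a\in\sW$ and $\nu$ a generator of $N$, and $a\otimes u\nu=\form{u}a\otimes\nu$ for a unit $u$. Since $\form{u^2}=1$, each line bundle $P$ gives a canonical isomorphism
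\begin{equation}\label{eqn:Square}
\sW(N)\cong\sW(P^{\otimes2}\otimes N),\qquad a\otimes\nu\mapsto a\otimes\mu^2\nu,
\end{equation}
where $\mu$ is any local generator of $P$. These isomorphisms are compatible with tensor products in $P$, and we treat them as identifications. The same formula applies to $\sK^{MW}_n(N)$, and defines the isomorphism $\psi$ of the introduction.

If $v_1,\ldots,v_n$ is a frame of a vector bundle $V$, with $\delta:=v_1\wedge\ldots\wedge v_n$, and $\lambda$ generates a line bundle $L$, we identify determinants by the rules
\begin{equation}\label{eqn:Det}
v_1^\vee\wedge\ldots\wedge v_n^\vee=\delta^{-1},\qquad
(v_1\otimes\lambda)\wedge\ldots\wedge(v_n\otimes\lambda)=\lambda^n\delta.
\end{equation}
We write $V^\circ$ for the complement of the zero-section in $V$.

\subsection{Witt cohomology}
A {\em pair} $(A,B)$ consists of a smooth $S$-scheme $A$ and an open or closed subscheme $B$, also smooth over $S$. Its cohomology is ordinary relative sheaf cohomology,
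\[
H^i(A,B;\sW(N)):=\Ext^i(\Z[A]/\Z[B],\sW(N)),
\]
where $\Z[A]$ is the free abelian sheaf on $A$. For $B$ open, this is cohomology with supports in $A\setminus B$. These groups are contravariant for maps of pairs over $S$ and fit into the usual long exact sequence. Its boundary map satisfies $\partial(x\cup z_{|B})=\partial x\cup z$ for classes $x$ on $B$ and $z$ on $A$.

\medskip\noindent
(A) {\em Homotopy invariance.} If $A'\to A$ is a torsor under a vector bundle, then pullback on $H^*(-,\sW(N))$ is an isomorphism.

\smallskip
By the five lemma, the same holds for a map of pairs $(A',B')\to(A,B)$ if both $A'\to A$ and $B'\to B$ are such torsors. In particular, maps of pairs that are $\A^1$-homotopic over $S$ induce the same pullback.

\medskip\noindent
(B) {\em Thom isomorphism.} A rank $n$ vector bundle $p:V\to S$ has a Thom class $\thom(V)\in H^n(V,V^\circ;\sW(\det^{-1}V))$, represented in the Gersten-Witt complex by the zero-section with coefficient $\form{1}$. It is natural for base change and for isomorphisms of vector bundles, the latter acting also on the twist. The map
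\[
H^i(S,\sW(N))\to H^{n+i}(V,V^\circ;\sW(\det^{-1}V\otimes N)),\qquad b\mapsto\thom(V)\cup p^*b,
\]
is an isomorphism.

\smallskip
Thus $H^n(V,V^\circ;\sW(\det^{-1}V))\cong H^0(S,\sW)$, compatibly with restriction to open subsets of $S$. As $\sW$ is a sheaf, {\em an identity in this group may be checked Zariski locally on $S$.}

\medskip\noindent
(C) {\em Residue.} Let $u$ be the coordinate on the trivial line bundle $S\times\A^1$. The boundary map of the pair $(S\times\A^1,S\times\G_m)$ sends $\form{u}\in H^0(S\times\G_m,\sW)$ to the Thom class.

\smallskip
This just says that the second residue of $\form{u}$ along $u=0$ is $\form{1}$.

\subsection{Euler classes}
The Euler class $e^\sW(V)\in H^n(S,\sW(\det^{-1}V))$ is the pullback of $\thom(V)$ by the zero-section $(S,\emptyset)\to(V,V^\circ)$. Properties (A) and (B) have the same form for the sheaves $\sK^{MW}_*$, and $e^\CW(V)$ is defined in the same way.

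\medskip\noindent
(D) {\em Change of coefficients.} The canonical maps $\sK^{MW}_n(N)\to\sW(N)$ and $\sK^{MW}_n(N)\to\sK^M_n$ send $e^\CW(V)$ to $e^\sW(V)$ and to $c_n(V)$, respectively. They are compatible with \eqref{eqn:Square} and with pushforward. On $\Spec k$, for $n=0$, they are the quotient map $\GW(k)\to W(k)=\GW(k)/\Z\cdot H$ and the rank.

\begin{theorem}[Gau{\ss}-Bonnet, {\cite[Theorem 4.6.1]{DJK}, \cite[Theorem 1.5]{LR}}]\label{thm:GB}
For $Y$ a smooth projective integral $k$-scheme, $\chi(Y/k)=\pi_{Y*}e^\CW(T_Y)$ in $\GW(k)$.
\end{theorem}

\section{The dual of an even rank bundle}\label{sec:Dual}

We compare the Euler classes of $V$ and $V^\vee$ by placing their Thom classes in a single group.

\begin{proposition}\label{prop:Dual}
Let $V$ be a vector bundle of even rank $n$ on $S\in\Sm_k$. Then
\[
e^\sW(V^\vee)=e^\sW(V),
\]
where $\sW(\det V)$ is identified with $\sW(\det^{-1}V)$ by \eqref{eqn:Square}.
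\end{proposition}

\begin{proof}
Let $E=V\oplus V^\vee$ and let $Q\subset E$ be the closed subscheme of points $(v,\phi)$ with $\phi(v)=1$. The first projection makes $Q$ a torsor over $V^\circ$ under the vector bundle with fiber $\{\phi\mid\phi(v)=0\}$ at $v$. In particular $Q$ is smooth over $S$, and the two projections are maps of pairs
\[
(V,V^\circ)\xleftarrow{\ p_1\ }(E,Q)\xrightarrow{\ p_2\ }(V^\vee,(V^\vee)^\circ).
\]
We claim that
\begin{equation}\label{eqn:ThomDual}
p_1^*\thom(V)=p_2^*\thom(V^\vee)\quad\text{in }H^n(E,Q;\sW(\det^{-1}V)).
\end{equation}
The proposition follows from this by pulling back along the zero-section $(S,\emptyset)\to(E,Q)$.

By (A), $p_1^*$ identifies the group in \eqref{eqn:ThomDual} with $H^n(V,V^\circ;\sW(\det^{-1}V))$, and likewise over each open subset of $S$. By (B), we may therefore check \eqref{eqn:ThomDual} locally on $S$, and assume that $V$ has a frame $v_1,\ldots,v_n$. Define an isomorphism $J:V^\vee\to V$ by
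\[
J(v_{2i-1}^\vee)=v_{2i},\qquad J(v_{2i}^\vee)=-v_{2i-1},\qquad i=1,\ldots,n/2.
\]
Then $\phi(J\phi)=0$ for all $\phi$. Moreover $\det J$ sends $\delta^{-1}$ to $\delta$, so the isomorphism that $J$ induces on twisted Witt sheaves is the identification \eqref{eqn:Square}. Hence $\thom(V^\vee)=J^*\thom(V)$.

It remains to see that $p_1$ and $J\circ p_2$ are homotopic as maps of pairs. Consider
\[
h:E\times\A^1\to V,\qquad h(v,\phi,t)=(1-t)v+tJ\phi.
\]
At a point of $Q\times\A^1$ we have $\phi(h)=1-t$, so $h\neq0$ if $t\neq1$; if $t=1$, then $h=J\phi\neq0$. Thus $h$ maps $Q\times\A^1$ into $V^\circ$, and (A) gives
\[
p_1^*\thom(V)=p_2^*J^*\thom(V)=p_2^*\thom(V^\vee).\qedhere
\]
\end{proof}

\begin{remark}
Only (A) and (B) were used. The same proof therefore gives $e^\CW(V^\vee)=e^\CW(V)$, which is the even rank case of \cite[Theorem 7.1]{Lev}.
\end{remark}

\section{Tensor product with a line bundle}\label{sec:Twist}

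We now treat twists in even rank and vanishing in odd rank; both come from a single identity.

\begin{proposition}\label{prop:Twist}
Let $V$ be a vector bundle of rank $n$ and $L$ a line bundle on $S\in\Sm_k$.\\[3pt]
1. If $n$ is even, then $e^\sW(V\otimes L)=e^\sW(V)$ under the identification \eqref{eqn:Square}.\\[2pt]
2. If $n$ is odd, then $e^\sW(V)=0$.
\end{proposition}

Let $p:L\to S$ be the projection and $q:L^\circ\to S$ its restriction. The line bundle $q^*L$ has a tautological generator $\xi$, and we set
\[
\tau:=\form{1}\otimes\xi^{-1}\in H^0(L^\circ,\sW(L^{-1})).
\]

\begin{lemma}\label{lem:Residue}
Suppose that $a\in H^i(S,\sW(L^{-1}\otimes N))$ and $b\in H^i(S,\sW(N))$ satisfy $q^*a=\tau\cup q^*b$. Then $b=0$.
\end{lemma}

\begin{proof}
Let $\partial$ be the boundary map of the pair $(L,L^\circ)$. We have $\partial\tau=\thom(L)$. Indeed, by (B) we may assume that $L$ has a generator $\lambda$. Then $\xi=u\lambda$, with $u$ the fiber coordinate, so $\tau=\form{u}\otimes\lambda^{-1}$ and (C) applies. Since $q^*a$ extends to $L$, it follows that
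\[
0=\partial(q^*a)=\partial(\tau\cup q^*b)=\thom(L)\cup p^*b,
\]
and so $b=0$ by (B).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Twist}]
The map $v\mapsto v\otimes\xi$ is an isomorphism $q^*V\to q^*(V\otimes L)$. By \eqref{eqn:Det}, it acts on inverse determinants by $\delta^{-1}\mapsto\xi^{-n}\delta^{-1}$. The naturality of the Euler class thus gives
\begin{equation}\label{eqn:Twist}
q^*e^\sW(V\otimes L)=\tau^n\cup q^*e^\sW(V).
\end{equation}
Under \eqref{eqn:Square} we have $\tau^2=1$. If $n$ is even, \eqref{eqn:Twist} says that $q^*b=0$ for $b=e^\sW(V\otimes L)-e^\sW(V)$, and we apply Lemma~\ref{lem:Residue} with $a=0$. If $n$ is odd, we apply it with $a=e^\sW(V\otimes L)$ and $b=e^\sW(V)$.
\end{proof}

\section{The Riemann-Hurwitz formula}\label{sec:RH}

We return to the morphism $f:Y\to X$ and the bundle $V_f$ of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
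The sections $t\cdot df$, $t\in\A^1$, form a homotopy from the zero-section of $V_f$ to $df$. After forgetting supports, these two sections therefore pull the Thom class back to the same element, that is,
\[
\sum_{y\in\crit(f)}i_{y*}e_y(df)=\psi(e^\CW(V_f)).
\]
By Theorem~\ref{thm:GB}, we have to show that
\[
\Delta:=\pi_{Y*}\big[\psi(e^\CW(V_f))-(-1)^re^\CW(T_Y)\big]\in\GW(k)
\]
is equal to $D(f)\cdot H$.

The class in brackets maps to zero in $H^r(Y,\sW(\omega_{Y/k}))$. For $r$ odd, each of its two terms does, by Proposition~\ref{prop:Twist}(2). For $r$ even, Proposition~\ref{prop:Twist}(1) and Proposition~\ref{prop:Dual} give
\[
e^\sW(V_f)=e^\sW(\Omega_{Y/k})=e^\sW(T_Y).
\]
The two identifications made here remove the squares of $f^*\omega_{X/k}^{\otimes r/2}$ and of $\omega_{Y/k}^{-1}$, so their composition is $\psi$.

By (D), $\Delta$ maps to zero in $W(k)$, and hence $\Delta=m\cdot H$ for an integer $m$. Taking ranks, and using (D) and $(-1)^rc_r(T_Y)=c_r(\Omega_{Y/k})$, we find
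\[
2m=\deg_kc_r(V_f)-\deg_kc_r(\Omega_{Y/k}).
\]
Thus $m=D(f)$.
\end{proof}

\begin{remarks}
1. The curve $X$ played no role. The proof applies to any section with finitely many zeros of a bundle $\Omega_{Y/k}\otimes L$, with $L$ a line bundle that is given a square root if $r$ is odd.\\[2pt]
2. Our local indices are the same as those of \cite{Lev}. Their evaluation as Scheja-Storch forms is a separate local result of Bachmann-Wickelgren \cite{BachmannWickelgren}, and substituting it into Theorem~\ref{thm:RH} gives the explicit formula \cite[Corollary 10.6]{Lev}. That formula, and the computation of $\chi$ for generalized Fermat hypersurfaces and quadrics in \cite[\S11]{Lev}, depend on \cite[\S\S5--9]{Lev} only through Theorem~\ref{thm:RH}. They can therefore also be obtained without classifying spaces.
\end{remarks}

\end{document}
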